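\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{ind-assumption}{Induction Assumption}

\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dalpha}{\partial^\alpha}
\newcommand{\dbeta}{\partial^\beta}
\newcommand{\alpham}{{|\alpha|}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[Weighted analyticity by a gradient estimate]
{Weighted analyticity of Hartree-Fock eigenfunctions by a gradient estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

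\begin{abstract}
We give a short and elementary proof of the weighted analytic estimates of Maday
and Marcati for nonlinear elliptic systems of Hartree-Fock type with singular
potentials. The nucleus is treated as a boundary point, and the derivatives of
all orders are bounded pointwise by a single induction, based on the gradient
estimate for the Poisson equation. Neither weighted Sobolev spaces nor any
theorem on elliptic regularity is used.

The argument also reaches the endpoint value of the weight exponent, which is
optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Hartree-Fock model describes the electrons of a molecule by finitely many
orbitals, which solve a nonlinear elliptic eigenvalue problem. The orbitals are
analytic away from the nuclei \cite{Lewin2004}, but in general they have cusps
at the nuclei. The efficiency with which they can be approximated depends on how
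fast their derivatives grow, both with the order of differentiation and as a
nucleus is approached.

Maday and Marcati \cite[Theorem 1]{MM2020} bounded this growth for a class of
systems in two and three dimensions whose potential may diverge like
$r^{\epsilon-2}$, where $r$ is the distance to the singular points and
$0<\epsilon<1$. They showed that, for each $\eta<\epsilon$, the derivatives of
order $k\geq1$ are bounded by $A^{k+1}k!\,r^{\eta-k}$. The purpose of this paper
is to give a simpler proof of their theorem. We obtain the case $\eta=\epsilon$
at the same time.

The proof in \cite{MM2020}, the only one we know of for this class of potentials,
combines the method of \cite{DallAcqua2012} with the weighted estimates of
\cite{Costabel2012,MM2019}. It starts from regularity in Kondrat'ev spaces and
proceeds with weighted $W^{2,p}$ estimates on nested balls. Products are handled
by interpolation in $L^{3p}$ and $L^{3p/2}$, the electronic potentials require an
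iteration of their own, and an imbedding finally gives pointwise bounds. For the
Coulomb potential in $\R^3$, asymptotic regularity at the nuclei was studied in
\cite{Flad2008}, and the exact local structure of the orbitals was found in
\cite{Fournais2009}. The latter result implies the estimates in that case. It
rests on the Kustaanheimo-Stiefel transform, which is tied to the Coulomb
singularity, and on the analyticity theorem for nonlinear elliptic systems
\cite{Friedman1958,Morrey1958}. Even in the absence of singularities, the short
proofs of analyticity in \cite{Kato1996,Blatt2020} go through Sobolev algebras
and commutators with powers of a cutoff function.

Three observations let us dispense with these tools. First, the lower order terms
of the system contain no derivatives, so it is enough to gain one derivative at
each step. This can be done in the maximum norm, where products are estimated by
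Leibniz's rule alone. Second, if the nucleus is regarded as part of the boundary
of a punctured ball, then the distance to the boundary serves both as the
singular weight and as the localization. Third, orbitals and electronic
potentials satisfy the same bounds, so that one induction treats them together.

The ingredients are classical. Applying a gradient estimate on balls of radius
proportional to $1/k$ is the textbook way to bound the $k$th derivatives of a
harmonic function \cite[Section 2.7]{GT2001}. Maximum norms weighted by the
distance to the boundary are those of interior Schauder theory
\cite{Douglis1955}, and weights whose power grows with the order of the
derivative are used to prove analyticity in \cite{Kato1996,Blatt2020}. Orbitals
and potentials are viewed as one elliptic system in
\cite{Lewin2004,Fournais2009}. For linear many-body operators, Fournais and
S{\o}rensen \cite{Fournais2018} obtain the optimal power of the distance, without
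tracking the dependence of the constants on $k$, by starting from a gradient
bound and working on balls comparable to the distance from the singularities. Our
contribution is the way these devices are put together.

After a word on applications and notation, we recall the equations in Section
\ref{sec:HF}. Theorem \ref{theorem:main} is stated and proved in Section
\ref{sec:analytic}. The one fact about the Laplacian that we need, a local
representation formula and the gradient bound it implies, is proved in Appendix
\ref{appendix}. Apart from it, the proof of the theorem relies only on the
inequalities of H\"older, Young, and Sobolev.

\subsection{Consequences for approximation}
Weighted analytic bounds are the regularity hypothesis behind several results of
exponential convergence, for instance for $hp$ discontinuous Galerkin methods
\cite{MM2019} and for tensor-structured approximation \cite{MRS2019}. Further
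applications are surveyed in \cite[Section 1.1]{MM2020}.

\subsection{Notation}
Throughout, $d\in\{2,3\}$, and $d/(d-2)$ means $\infty$ when $d=2$. The open ball
with center $x$ and radius $t$ is $B_t(x)$, and $B_t=B_t(0)$. Convolution is
written $\star$. We use the standard notation for multi indices
$\alpha,\beta\in\mathbb{N}_0^d$. Comparing the coefficients of $t^j$ in
$\prod_i(1+t)^{\alpha_i}=(1+t)^{\alpham}$ gives
\begin{equation}
  \label{eq:binom}
  \sum_{\beta\leq\alpha,\ |\beta|=j}\binom{\alpha}{\beta}=\binom{\alpham}{j}.
\end{equation}

\section{The Hartree-Fock equations}
\label{sec:HF}

Finitely many nuclei with charges $Z_i>0$ and positions $\fc_i\in\R^3$ generate
the potential $V_C(x)=-\sum_iZ_i/|x-\fc_i|$. The Hartree-Fock equations for real
orbitals $\phi_1,\dots,\phi_N\in H^1(\R^3)$ read
\begin{equation}
  \label{eq:HF-Coulomb}
  -\frac12\Delta\phi_\iota+V_C\phi_\iota
  +\sum_{a=1}^N\left(u_{aa}\phi_\iota-u_{a\iota}\phi_a\right)=\lambda_\iota\phi_\iota,
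  \qquad u_{ab}=(\phi_a\phi_b)\star\frac1{|\cdot|}.
\end{equation}
By Hardy's inequality, the electronic potentials $u_{ab}$ satisfy
\begin{equation}
  \label{eq:Hardy}
  \|u_{ab}\|_{L^\infty(\R^3)}\leq2\|\phi_a\|_{L^2(\R^3)}\|\nabla\phi_b\|_{L^2(\R^3)}.
\end{equation}
After multiplication by $2$, equations \eqref{eq:HF-Coulomb} are a special case of
the system studied in \cite{MM2020},
\begin{equation}
  \label{eq:HF}
  \begin{aligned}
    (-\Delta+V)\phi_\iota+\sum_{\sigma,a,b=1}^Nc^{\iota\sigma}_{ab}u_{ab}\phi_\sigma
    &=\lambda_\iota\phi_\iota, &\qquad \iota&=1,\dots,N,\\
    -\Delta u_{ab}&=4\pi\phi_a\phi_b, & a,b&=1,\dots,N,
  \end{aligned}
\end{equation}
where $c^{\iota\sigma}_{ab}$ and $\lambda_\iota$ are real numbers. We consider
solutions in the sense of distributions in $\R^d$, with
$\Phi=(\phi_\iota)_{\iota=1}^N\in(H^1(\R^d))^N$. The $u_{ab}$ are then always
locally bounded. This follows from formula \eqref{eq:representation} in the
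appendix, since both the kernel $K_\rho$ and the product $\phi_a\phi_b$ belong to
$L^2(\R^d)$.

\section{Weighted analyticity of eigenfunctions}
\label{sec:analytic}

We adopt the setting of \cite{MM2020}. Let $\fC\subset\R^d$ be a set of points at
mutual distances at least $4D>0$. The weight $r$ equals $|x-\fc|$ in $B_D(\fc)$
for each $\fc\in\fC$ and equals $1$ outside the balls $B_{2D}(\fc)$. In between,
it is smooth and bounded away from zero.

System \eqref{eq:HF} leaves room for harmonic terms in the $u_{ab}$, so the size
of these potentials has to be specified if one constant is to serve for
infinitely many singular points. In \cite{MM2020} they are taken in
$L^\infty(\R^d)$, and their norms enter the constants of the proof. We require
only that
\begin{equation}
  \label{eq:u-hyp}
  \sup_{\fc\in\fC}\|u_{ab}\|_{L^\infty(B_{3D}(\fc))}<\infty,\qquad a,b=1,\dots,N.
\end{equation}
This is automatic when $\fC$ is finite. By \eqref{eq:Hardy}, it also holds for
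every $\fC$ when $d=3$ and the $u_{ab}$ are the Coulomb potentials of
$\phi_a\phi_b$.

\begin{theorem}
  \label{theorem:main}
  Let $d\in\{2,3\}$ and $\epsilon\in(0,1)$, and suppose that
  \begin{equation}
    \label{eq:V-hyp}
    \|r^{2-\epsilon+\alpham}\dalpha V\|_{L^\infty(\R^d)}\leq C_VA_V^{\alpham}\alpham!
    \qquad\text{for all }\alpha\in\mathbb{N}_0^d.
  \end{equation}
  Let $\Phi\in(H^1(\R^d))^N$ be any solution of \eqref{eq:HF}, with potentials
  $u_{ab}$ as in \eqref{eq:u-hyp}. For every $\eta\leq\epsilon$ there is $A>0$
  such that
  \begin{equation}
    \label{eq:main}
    |\dalpha\phi_\iota(x)|\leq r(x)^{\min(\eta-\alpham,0)}A^{\alpham+1}\alpham!,
    \qquad\iota=1,\dots,N,
  \end{equation}
  whenever $x\in\bigcup_{\fc\in\fC}B_D(\fc)$ and $\alpha\in\mathbb{N}_0^d$.
\end{theorem}

At the points of $\fC$, the estimate has content only for $\alpha=0$. Uniqueness
of the solution, which is assumed in \cite{MM2020}, plays no role. For the
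Hartree-Fock equations, the same proof gives a bound in the whole space.

\begin{corollary}
  \label{cor:HF}
  Let $\Phi\in(H^1(\R^3))^N$ solve \eqref{eq:HF-Coulomb}, and let $\fC$ be the
  set of nuclei. For every $\eta<1$ there is $A>0$ such that \eqref{eq:main}
  holds for all $x\in\R^3$ and $\alpha\in\mathbb{N}_0^3$.
\end{corollary}

\begin{remark}
  The range $\eta\leq\epsilon$ cannot be enlarged. Take $N=1$, $\fC=\{0\}$,
  $c^{11}_{11}=\lambda_1=0$, and
  \[
    \phi_1=e^{-|x|^\epsilon},\qquad
    V=\epsilon^2|x|^{2\epsilon-2}-\epsilon(\epsilon+d-2)|x|^{\epsilon-2}.
  \]
  The hypotheses of Theorem \ref{theorem:main} hold, and
  $|\nabla\phi_1|=\epsilon|x|^{\epsilon-1}e^{-|x|^\epsilon}$.
\end{remark}

\subsection{Proof of Theorem \ref{theorem:main}}

The argument is local. We fix $R>0$ and $M\geq1$, and assume that \eqref{eq:HF}
holds in $B_{3R}$, with
\begin{equation}
  \label{eq:local}
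  \begin{gathered}
    |\dalpha V(x)|\leq M^{\alpham+1}\alpham!\,|x|^{\epsilon-2-\alpham}
    \qquad\text{for }0<|x|<3R,\ \alpha\in\mathbb{N}_0^d,\\
    \|\phi_\iota\|_{H^1(B_{3R})}\leq M,\qquad\|u_{ab}\|_{L^\infty(B_{3R})}\leq M
    \qquad\text{for all }\iota,a,b.
  \end{gathered}
\end{equation}
In the setting of the theorem, $r(x)\geq\kappa|x-\fc|$ in $B_{3D}(\fc)$ for some
$\kappa>0$ independent of $\fc\in\fC$. Hence \eqref{eq:local} holds once $\fc$ is
moved to the origin, with $R=D$ and with $M$ independent of $\fc$.

The constants $C,C_0,C_1,C_2$ below depend only on $d,\epsilon,R,M,N$ and on the
coefficients $c^{\iota\sigma}_{ab},\lambda_\iota$. In particular, \emph{they never
depend on the parameters $k$ and $A$ of the induction}.

Let $\cU$ be the family of all the unknowns $\phi_\iota$ and $u_{ab}$. By
\eqref{eq:HF}, for each $v\in\cU$,
\begin{equation}
  \label{eq:structure}
  \Delta v\ \text{ is a fixed linear combination of products }fg,
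  \quad f\in\cU\cup\{1,V\},\quad g\in\cU.
\end{equation}
We work in the punctured ball $\Omega=B_{2R}\setminus\{0\}$, with the weight
\[
  \delta(x)=\dist(x,\partial\Omega)=\min(|x|,\,2R-|x|).
\]
Thus $\delta(x)\leq\min(|x|,R)$ in $\Omega$, and $\delta(x)=|x|$ for $0<|x|\leq R$.

\begin{ind-assumption}
  Given an integer $k\geq1$ and $A>0$, we denote by $H(k,A)$ the following
  statement: every $v\in\cU$ belongs to $C^k(\Omega)$ and satisfies
  \[
    |\dalpha v|\leq A^{\alpham}\alpham!\,\delta^{\epsilon-\alpham}
    \quad\text{in }\Omega,\qquad1\leq\alpham\leq k.
  \]
\end{ind-assumption}

Lemmas \ref{lemma:bounded} and \ref{lemma:gradient} bound the unknowns and their
gradients, which starts the induction. Lemma \ref{lemma:products} bounds the
derivatives of all the products in \eqref{eq:structure}.

\begin{lemma}[Bounds on the eigenfunctions]
  \label{lemma:bounded}
  The function $\Phi$ is continuous in $B_{5R/2}$, and $|\Phi|\leq C_0$ there.
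\end{lemma}
\begin{proof}
  This is the usual bootstrap. By \eqref{eq:HF} and \eqref{eq:local},
  $|\Delta\Phi|\leq C|x|^{\epsilon-2}|\Phi|$ in $B_{3R}$. Fix $q$ with
  $d/2<q<d/(2-\epsilon)$, so that $|x|^{\epsilon-2}\in L^q(B_{3R})$. The conjugate
  exponent $p$ of $q$ is less than $d/(d-2)$, so
  $\|\Phi\|_{L^p(B_{3R})}\leq C$ by Sobolev's inequality. Set
  \[
    \frac1{p_j}=\frac1p\Big(1-\frac jn\Big),\qquad
    \rho=\frac R{2n},\qquad R_j=3R-j\rho,\qquad j=0,\dots,n,
  \]
  where $n$ is fixed so large that $p_1<d/(d-2)$. For $j<n$, the exponent $t$
  given by $1/t=1/q+1/p_j$ satisfies $t\geq1$ and $1/p_1+1/t=1+1/p_{j+1}$.
  Formula \eqref{eq:representation} and the inequalities of Young and H\"older
  therefore give
  \[
    \|\Phi\|_{L^{p_{j+1}}(B_{R_{j+1}})}
    \leq\|K_\rho\|_{L^{p_1}}\|\Delta\Phi\|_{L^t(B_{R_j})}+C\|\Phi\|_{L^{p_j}(B_{R_j})}
    \leq C\|\Phi\|_{L^{p_j}(B_{R_j})}.
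  \]
  Since $p_0=p$, $p_n=\infty$, and $R_n=5R/2$, the bound follows in $n$ steps. In
  the last step $p_1$ and $t$ are conjugate, so $K_\rho\star\Delta\Phi$ is
  continuous, and so is $\Phi$.
\end{proof}

\begin{lemma}[Bounds on the gradients]
  \label{lemma:gradient}
  There is $C_1$ such that $H(1,A)$ holds for all $A\geq C_1$.
\end{lemma}
\begin{proof}
  Let $v\in\cU$. By Lemma \ref{lemma:bounded}, \eqref{eq:local}, and
  \eqref{eq:structure}, we have $|v(y)|\leq C$ and
  $|\Delta v(y)|\leq C|y|^{\epsilon-2}$ in $B_{5R/2}$. Proposition
  \ref{prop:elliptic} shows that $v\in C^1(\Omega)$, and \eqref{eq:grad-integral}
  with $G=B_{5R/2}$ and $\rho=R/2$ gives
  \[
    |\nabla v(x)|\leq C+C\int_{\R^d}|x-y|^{1-d}|y|^{\epsilon-2}\,dy
    \qquad\text{for almost every }x\in\Omega.
  \]
  The integral converges near $y=x$. It converges near $y=0$ because
  $2-\epsilon<d$, and at infinity because $\epsilon<1$. By rotation and scaling,
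  it is a constant multiple of $|x|^{\epsilon-1}$. As
  $\delta(x)\leq\min(|x|,R)$, we obtain $|\nabla v|\leq C_1\delta^{\epsilon-1}$
  in $\Omega$.
\end{proof}

\begin{lemma}[Bounds on the products]
  \label{lemma:products}
  If $A\geq M$ and $H(k,A)$ holds, then for all $v\in\cU$ and $\alpham=k$,
  \[
    |\dalpha\Delta v|\leq CA^k(k+1)!\,\delta^{\epsilon-2-k}\qquad\text{in }\Omega.
  \]
\end{lemma}
\begin{proof}
  Let $f$ and $g$ be as in \eqref{eq:structure}. For $|\beta|=j\leq k$ we have,
  in $\Omega$,
  \[
    |\dbeta g|\leq CA^jj!\,\delta^{-j},\qquad
    |\dbeta f|\leq CA^jj!\,\delta^{\epsilon-2-j}.
  \]
  The first bound follows from Lemma \ref{lemma:bounded} and \eqref{eq:local} if
  $j=0$, and from $H(k,A)$ and $\delta^\epsilon\leq R^\epsilon$ if $j\geq1$. For
  $f=V$, the second follows from \eqref{eq:local} and $\delta(x)\leq|x|$. For the
  other $f$, it follows from the first bound and
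  $1\leq R^{2-\epsilon}\delta^{\epsilon-2}$. Leibniz's rule and \eqref{eq:binom}
  now give
  \[
    |\dalpha(fg)|\leq CA^k\delta^{\epsilon-2-k}\sum_{j=0}^k\binom kj\,j!\,(k-j)!
    =CA^k(k+1)!\,\delta^{\epsilon-2-k}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  We show that $H(k,A)$ holds for all $k$ if $A$ is large enough.

  \textbf{Induction step.}
  Suppose that $H(k,A)$ holds for some $k\geq1$ and $A\geq M$. Let $v\in\cU$ and
  $\alpham=k$. By \eqref{eq:structure}, both $\dalpha v$ and its distributional
  Laplacian $\dalpha\Delta v$ are continuous in $\Omega$. Hence
  $\dalpha v\in C^1(\Omega)$ by Proposition \ref{prop:elliptic}.

  Fix $x\in\Omega$ and choose
  \[
    \rho=\frac{\delta(x)}{k+1}.
  \]
  For $y\in B_\rho(x)$ we have $\delta(y)\geq\frac k{k+1}\delta(x)$, and therefore
  \[
    \delta(y)^{-m}\leq\Big(1+\frac1k\Big)^{k+2}\delta(x)^{-m}\leq4e\,\delta(x)^{-m},
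    \qquad0\leq m\leq k+2.
  \]
  We apply the gradient estimate \eqref{eq:grad-sup} to $\dalpha v$ on
  $B_\rho(x)$. Bounding its first term by $H(k,A)$ and its second by Lemma
  \ref{lemma:products}, we find
  \begin{align*}
    |\nabla\dalpha v(x)|
    &\leq C\left(\frac{k+1}{\delta(x)}\,A^kk!\,\delta(x)^{\epsilon-k}
      +\frac{\delta(x)}{k+1}\,A^k(k+1)!\,\delta(x)^{\epsilon-2-k}\right)\\
    &\leq C_2A^k(k+1)!\,\delta(x)^{\epsilon-(k+1)},
  \end{align*}
  where $C_2$ is independent of $k$ and $A$. If $A\geq C_2$, this proves
  $H(k+1,A)$.

  \textbf{Conclusion.}
  Take $A=\max(M,C_0,C_1,C_2)$. By Lemma \ref{lemma:gradient} and the induction
  step, $H(k,A)$ holds for all $k$. Together with Lemma \ref{lemma:bounded} for
  $\alpha=0$, this gives
  \begin{equation}
    \label{eq:local-result}
    |\dalpha\phi_\iota(x)|\leq|x|^{\min(\epsilon-\alpham,0)}A^{\alpham+1}\alpham!,
    \qquad|x|\leq R,\quad\alpha\in\mathbb{N}_0^d.
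  \end{equation}
  With $R=D$, the same $A$ serves for every $\fc\in\fC$, so \eqref{eq:main} holds
  for $\eta=\epsilon$. The case $\eta<\epsilon$ follows by increasing $A$, because
  \[
    r^{\min(\epsilon-\alpham,0)}\leq\max(1,D)^{\epsilon-\eta}\,r^{\min(\eta-\alpham,0)}
    \qquad\text{for }r\leq D.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HF}]
  Choose $\epsilon\in(0,1)$ with $\epsilon\geq\eta$. The function $|x|^{-1}$ is
  homogeneous and is analytic near the unit sphere, so
  $|\dalpha|x|^{-1}|\leq C^{\alpham+1}\alpham!\,|x|^{-1-\alpham}$. Hence $V=2V_C$
  satisfies \eqref{eq:V-hyp}, and Theorem \ref{theorem:main} gives the estimate
  in the balls $B_D(\fc)$.

  If $x$ lies outside these balls, let $R=D/8$ and place the origin at any point
  at distance $R$ from $x$. The ball $B_{3R}$ is then at distance at least $D/2$
  from the nuclei. In view of \eqref{eq:Hardy}, assumption \eqref{eq:local} holds
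  with $M$ independent of $x$. Since $|x|=R$ and $r$ is bounded,
  \eqref{eq:local-result} gives \eqref{eq:main} at $x$, with a constant
  independent of $x$.
\end{proof}

\appendix

\section{A local elliptic estimate}
\label{appendix}

The following facts are classical, and we prove them to keep the paper
self-contained. Estimate \eqref{eq:grad-sup} can also be derived from the maximum
principle, see \cite[Section 3.4]{GT2001}. For an open set $G\subset\R^d$ and
$\rho>0$, let $G_\rho=\{x:\overline{B_\rho(x)}\subset G\}$.

\begin{proposition}
  \label{prop:elliptic}
  For each $\rho>0$ there are functions $K_\rho$ and $S_\rho$, compactly
  supported in $B_\rho$, with $S_\rho$ smooth and $K_\rho\in L^s(\R^d)$ for
  $1\leq s<d/(d-2)$, such that every distribution $v$ on $G$ satisfies
  \begin{equation}
    \label{eq:representation}
    v=K_\rho\star\Delta v+S_\rho\star v\qquad\text{in }G_\rho.
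  \end{equation}
  If $v\in L^\infty_\loc(G)$ and $\Delta v\in L^1_\loc(G)$, then for almost every
  $x\in G_\rho$
  \begin{equation}
    \label{eq:grad-integral}
    |\nabla v(x)|\leq C\bigg(\rho^{-1}\|v\|_{L^\infty(B_\rho(x))}
    +\int_{B_\rho(x)}|x-y|^{1-d}|\Delta v(y)|\,dy\bigg).
  \end{equation}
  If moreover $\Delta v\in L^\infty_\loc(G)$, then $v\in C^1(G)$ and, for every
  $x\in G_\rho$,
  \begin{equation}
    \label{eq:grad-sup}
    |\nabla v(x)|\leq C\left(\rho^{-1}\|v\|_{L^\infty(B_\rho(x))}
    +\rho\,\|\Delta v\|_{L^\infty(B_\rho(x))}\right).
  \end{equation}
  Here $C$ depends only on $d$.
\end{proposition}
\begin{proof}
  Let $E(x)=(2\pi)^{-1}\log|x|$ if $d=2$ and $E(x)=-(4\pi|x|)^{-1}$ if $d=3$, so
  that $\Delta E$ is the Dirac mass at the origin. Fix $\chi\in C_c^\infty(B_1)$
  equal to $1$ near the origin, and set
  \[
    K=\chi E,\qquad S=\Delta\big((1-\chi)E\big)\in C_c^\infty(B_1),\qquad
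    K_\rho=\rho^{2-d}K(\cdot/\rho),\qquad S_\rho=\rho^{-d}S(\cdot/\rho).
  \]
  The kernel $K_\rho$ has the stated integrability. The distribution
  $\Delta K+S=\Delta E$ is the Dirac mass, and by scaling so is
  $\Delta K_\rho+S_\rho$. Convolving with $v$ gives \eqref{eq:representation}, and
  differentiating gives
  \[
    \nabla v=(\nabla K_\rho)\star\Delta v+(\nabla S_\rho)\star v\qquad\text{in }G_\rho.
  \]
  Since $|\nabla K_\rho(y)|\leq C|y|^{1-d}$ and
  $\|\nabla S_\rho\|_{L^1}\leq C\rho^{-1}$, we obtain \eqref{eq:grad-integral}. If
  $\Delta v$ is locally bounded, all the convolutions above are continuous,
  because each pairs a compactly supported integrable kernel with a locally
  bounded function. As $\rho$ is arbitrary, $v\in C^1(G)$. Finally,
  \eqref{eq:grad-sup} follows from $\int_{B_\rho}|y|^{1-d}\,dy\leq C\rho$.
\end{proof}

\begin{thebibliography}{FHHS09}

\bibitem[Bla20]{Blatt2020}
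S.~Blatt, \emph{On the analyticity of solutions to non-linear elliptic partial
differential equations}, arXiv:2009.08762, 2020.

\bibitem[CDN12]{Costabel2012}
M.~Costabel, M.~Dauge, and S.~Nicaise, \emph{Analytic regularity for linear
elliptic systems in polygons and polyhedra}, Math. Models Methods Appl. Sci.
\textbf{22} (2012), 1250015.

\bibitem[DFSS12]{DallAcqua2012}
A.~Dall'Acqua, S.~Fournais, T.~{\O}. S{\o}rensen, and E.~Stockmeyer, \emph{Real
analyticity away from the nucleus of pseudorelativistic Hartree-Fock orbitals},
Anal. PDE \textbf{5} (2012), 657--691.

\bibitem[DN55]{Douglis1955}
A.~Douglis and L.~Nirenberg, \emph{Interior estimates for elliptic systems of
partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955),
503--538.

\bibitem[FHHS09]{Fournais2009}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and T.~{\O}.
S{\o}rensen, \emph{Analytic structure of solutions to multiconfiguration
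equations}, J. Phys. A \textbf{42} (2009), 315208.

\bibitem[Fri58]{Friedman1958}
A.~Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and
parabolic systems of partial differential equations}, J. Math. Mech. \textbf{7}
(1958), 43--59.

\bibitem[FS18]{Fournais2018}
S.~Fournais and T.~{\O}. S{\o}rensen, \emph{Pointwise estimates on derivatives of
Coulombic wave functions and their electron densities}, arXiv:1803.03495, 2018.

\bibitem[FSS08]{Flad2008}
H.-J. Flad, R.~Schneider, and B.-W. Schulze, \emph{Asymptotic regularity of
solutions to Hartree-Fock equations with Coulomb potential}, Math. Methods Appl.
Sci. \textbf{31} (2008), 2172--2201.

\bibitem[GT01]{GT2001}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of
second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[Kat96]{Kato1996}
K.~Kato, \emph{New idea for proof of analyticity of solutions to analytic
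nonlinear elliptic equations}, SUT J. Math. \textbf{32} (1996), 157--161.

\bibitem[Lew04]{Lewin2004}
M.~Lewin, \emph{Solutions of the multiconfiguration equations in quantum
chemistry}, Arch. Ration. Mech. Anal. \textbf{171} (2004), 83--114.

\bibitem[MM19]{MM2019}
Y.~Maday and C.~Marcati, \emph{Analyticity and $hp$ discontinuous Galerkin
approximation of nonlinear Schr\"odinger eigenproblems}, arXiv:1912.07483, 2019.

\bibitem[MM20]{MM2020}
Y.~Maday and C.~Marcati, \emph{Weighted analyticity of Hartree-Fock
eigenfunctions}, arXiv:2010.06923, 2020.

\bibitem[Mor58]{Morrey1958}
C.~B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic
non-linear elliptic systems of partial differential equations. I}, Amer. J. Math.
\textbf{80} (1958), 198--218.

\bibitem[MRS19]{MRS2019}
C.~Marcati, M.~Rakhuba, and Ch.~Schwab, \emph{Tensor rank bounds for point
singularities in $\mathbb{R}^3$}, arXiv:1912.07996, 2019.

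\end{thebibliography}
\end{document}
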